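\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Four-dimensional Osserman metrics of Type II:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local form of Type II Jordan-Osserman four-manifolds found by D\'{\i}az-Ramos, Garc\'{\i}a-R\'{\i}o and V\'{a}zquez-Lorenzo is derived from the second Bianchi identity and one structure equation. An example shows that the nilpotent alternative in their theorem must be widened to allow a nonzero triple eigenvalue.
\end{abstract}

\begin{enumerate}
\item[] \underline{\bf 2020 M. S. C.:} 53C50, 53B30
\item[] \underline{\bf Key words:} Jordan-Osserman metric, self-dual Einstein metric, Walker coordinates, Bianchi identity.
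\end{enumerate}

\section{Introduction}

The Osserman problem asks how much of a metric is determined by the spectrum of its Jacobi operators. Let $(M,g)$ be a pseudo-Riemannian manifold with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and scalar curvature $\tau$. We normalize the Jacobi operator of a non-null vector $X$ as
$$
R_X:X^\perp\to X^\perp,\qquad R_XY=\frac{R(Y,X)X}{g(X,X)}.
$$
The metric is \emph{Osserman} if the eigenvalues of $R_X$ are constant on the bundles of unit spacelike and unit timelike vectors. It is \emph{Jordan-Osserman} if the Jordan form is constant there as well. See \cite{GKV} for a general account.

In dimension four, Bla\v zi\'c, Bokan and Raki\'c \cite{BBR} sorted these metrics by the Jordan form of $R_X$. Those of \emph{Type II} have
$$
R_X=\begin{pmatrix}\alpha&&\\&\beta&\\&1&\beta\end{pmatrix},
$$
where $\alpha=\beta$ is allowed. Their signature is $(++--)$, since otherwise some $X^\perp$ would be definite.

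D\'{\i}az-Ramos, Garc\'{\i}a-R\'{\i}o and V\'{a}zquez-Lorenzo \cite{DGV} obtained a coordinate form for non-nilpotent Type II metrics. They take from \cite{BBR} the relation $\alpha=4\beta$ and the existence of a parallel null plane field. They then compute the curvature in Walker's coordinates \cite{W}, integrate the self-duality equations and impose the Einstein equations. The resulting metrics were identified as modified Riemannian extensions in \cite[Theorem 7.3]{CGGV}, and the Walker geometry involved was treated by spinors in \cite{LM}. Dunajski and Mettler \cite[Theorem 4.1]{DM}, assuming the parallel plane field, showed that these metrics come from projective surfaces. We give a direct proof, which uses none of these results, of the following

\bigskip
\noindent{\bf Main Theorem}
{\it Let $(M,g)$ be a four-dimensional Type II Jordan-Osserman manifold. Then one of the following holds.
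\begin{itemize}
\item[{\rm(i)}] $\alpha=\beta=\frac{\tau}{12}$, and the operators $R_X-\frac{\tau}{12}\Id$ are two-step nilpotent.
\item[{\rm(ii)}] $\alpha=4\beta=\frac{\tau}{6}\neq0$, and around each point there are coordinates $(x_1,\dots,x_4)$ in which
\end{itemize}
\begin{equation}\label{metric}
g=\begin{pmatrix}0&0&1&0\\0&0&0&1\\1&0&s_{33}&s_{34}\\0&1&s_{34}&s_{44}\end{pmatrix},
\end{equation}
\begin{equation}\label{sij}
\begin{aligned}
s_{33}&=\tfrac{\tau}{6}x_1^2+x_1P+x_2Q+\tfrac{6}{\tau}\{Q(T-U)+V(P-V)-2(Q_4-V_3)\},\\
s_{44}&=\tfrac{\tau}{6}x_2^2+x_1S+x_2T+\tfrac{6}{\tau}\{S(P-V)+U(T-U)-2(S_3-U_4)\},\\
s_{34}&=\tfrac{\tau}{6}x_1x_2+x_1U+x_2V+\tfrac{6}{\tau}\{UV-QS+T_3-U_3+P_4-V_4\}.
\end{aligned}
\end{equation}
Here $P,Q,S,T,U,V$ are functions of $(x_3,x_4)$, and their subscripts denote partial derivatives.

Conversely, for any constant $\tau\ne0$ and any six such functions, {\rm(\ref{metric})--(\ref{sij})} is an Osserman metric with scalar curvature $\tau$ and eigenvalues $\frac{\tau}{6},\frac{\tau}{24},\frac{\tau}{24}$. At each point its Jacobi operators are of Type II or diagonalizable.}
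\bigskip

The statement in \cite{DGV} differs in one respect. Its first alternative is that $R_X$ itself is two-step nilpotent, which amounts to (i) with $\tau=0$. \emph{In that form the theorem is false}: Theorem \ref{example} exhibits a Type II metric with $\alpha=\beta=-2$. The error enters through Fact B of \cite{DGV}, which is quoted there from \cite{BBR} and excludes $\alpha=\beta\neq0$. Metrics of this kind already occur in Chudecki's work \cite[\S5.3]{Ch}, as type $[\mathrm N]\otimes[-]$ with nonzero cosmological constant, so we do not claim their existence as new. The Main Theorem gives the statement of \cite{DGV} verbatim for every Type II manifold except those with $\alpha=\beta\ne0$. By its converse part, that statement fails for each of the exceptions.

The proof rests on two observations. First, one component of the second Bianchi identity produces the parallel plane field $\D$, and $\alpha=4\beta$ follows at once. Second, the trace of the connection form of $TM/\D$ supplies the coordinates $x_1,x_2$. In these coordinates the curvature equation of $TM/\D$ is a formula for the metric, and nothing remains to be integrated.

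The Bianchi argument is of the familiar Goldberg--Sachs kind; compare Derdzinski's treatment of Type III in \cite{De}. Equations (\ref{structure}) and (\ref{Thomas}) below correspond to formulas for the Cartan connection of a projective surface, which \cite{DM} uses to construct the metric from the surface. We read them in the opposite direction. The curvature is determined in \S2. The coordinates and the example are given in \S3.

\section{The curvature of Type II metrics}

Throughout, $g$ has signature $(++--)$ and all considerations are local. Repeated indices are summed over $\{1,2\}$.

\subsection{Jacobi operators and self-duality}

We identify $\Lambda^2=\Lambda^2TM$ with the skew-adjoint endomorphisms, so that
$$
(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y,\qquad \langle X\wedge Y,A\rangle=g(X,AY).
$$
Then $R(X\wedge Y)=R(X,Y)$ is both a self-adjoint operator on $\Lambda^2$ and a $\Lambda^2$-valued two-form. An orientation splits $\Lambda^2=\Lambda^+\oplus\Lambda^-$ into the eigenbundles of the Hodge star, and the projections $p_\pm$ are parallel. The metric is Einstein exactly when $R$ preserves this splitting. In that case
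$$
R|_{\Lambda^\pm}=\kappa\,\Id+W^\pm,\qquad \kappa=\tfrac{\tau}{12},
$$
where the Weyl operators $W^\pm$ are trace-free. The next lemma is well known \cite{ABBR}, \cite{GSV}. We include a proof for completeness.

\begin{lemma}\label{selfdual}
An Osserman metric is Einstein, and at each point $W^+=0$ or $W^-=0$. If $g$ is Einstein and $W^-=0$, then every $R_X$ is conjugate to $\kappa\,\Id+\frac12W^+$.
\end{lemma}

\noindent{\bf Proof.}
Constancy of $\tr R_X$ is the Einstein condition. For non-null $X$ define $\varphi_\pm:X^\perp\to\Lambda^\pm$ by $\varphi_\pm Y=p_\pm(Y\wedge X)$. Since $*(Y\wedge X)$ is orthogonal to $Z\wedge X$, we have $\langle\varphi_\pm Y,\varphi_\pm Z\rangle=\frac12g(X,X)g(Y,Z)$. So $\varphi_\pm$ are isomorphisms, and for an Einstein metric $g(R(Y,X)X,Z)=\langle R(Y\wedge X),Z\wedge X\rangle$ gives
$$
R_X=\kappa\,\Id+\tfrac12\left(\varphi_+^{-1}W^+\varphi_++\varphi_-^{-1}W^-\varphi_-\right).
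$$
This proves the last assertion.

If $g$ is Osserman, then $\tr R_X^2$ is constant. Hence $\tr(W^+B_X)$ is independent of the unit spacelike vector $X$ at a given point, where $B_X$ is $W^-$ transported to $\Lambda^+$ by the isometry $\varphi_+\varphi_-^{-1}$. The factor $SL(2,\mathbb R)$ of $SO_0(2,2)$ that fixes $\Lambda^-$ pointwise acts on $\Lambda^+$ as $SO_0(1,2)$, and its elements $\gamma$ satisfy $B_{\gamma X}=\gamma B_X\gamma^{-1}$. Its action on the trace-free self-adjoint operators of $\Lambda^+$ is irreducible. So, if $W^-\neq0$, the differences $\gamma B_X\gamma^{-1}-B_X$ span all these operators. They are orthogonal to $W^+$ for the nondegenerate trace form, and thus $W^+=0$.\hfill$\square$

\subsection{Null frames and the structure equation}

A \emph{null frame} is a frame $\{e_1,e_2,f^1,f^2\}$ whose dual coframe $\{\theta^1,\theta^2,\eta_1,\eta_2\}$ satisfies $g=\theta^i\otimes\eta_i+\eta_i\otimes\theta^i$. Put
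$$
N=f^1\wedge f^2,\qquad J=e_i\wedge f^i,\qquad \D=\operatorname{span}\{f^1,f^2\}=\ker N.
$$
The two-forms $\langle\cdot,N\rangle$ and $\langle\cdot,J\rangle$ are $\sigma=\theta^1\wedge\theta^2$ and $\Omega=\eta_i\wedge\theta^i$. Note that $\Omega$ is nondegenerate. For the orientation that makes $N$ self-dual,
$$
\Lambda^+=\operatorname{span}\{N,\,J,\,e_1\wedge e_2\},\qquad
\Lambda^-=\{c^i_j\,e_i\wedge f^j:\ c^i_i=0\}.
$$
The only nonzero products in this basis of $\Lambda^+$ are $\langle J,J\rangle=-2$ and $\langle N,e_1\wedge e_2\rangle=1$. An element of $\Lambda^2$ preserves $\D$ exactly when it has no $e_1\wedge e_2$ component.

\begin{lemma}\label{equivalence}
Suppose that $\D$ is parallel, write $\nabla e_j\equiv\omega^i_j\,e_i$ modulo $\D$, and let $\kappa$ be a constant. Then
\begin{equation}\label{model}
R=\kappa\,p_--\tfrac{3\kappa}{2}\,\Omega\otimes J+\nu\,\sigma\otimes N
\end{equation}
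for some function $\nu$ if and only if
\begin{equation}\label{structure}
d\omega^i_j+\omega^i_k\wedge\omega^k_j=\kappa\,(\theta^i\wedge\eta_j+\delta^i_j\,\theta^k\wedge\eta_k).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
For $A\in\Lambda^2$ let $[A]$ be the matrix $\theta^i(Ae_j)$. Then $[c^i_j\,e_i\wedge f^j]=(c^i_j)$ and $[N]=[e_1\wedge e_2]=0$. Hence $[J]=\Id$, and $[p_-A]$ is the trace-free part of $[A]$. Also $[X\wedge Y]^i_j=(\theta^i\wedge\eta_j)(X,Y)$. Therefore $R^0=\kappa\,p_--\frac{3\kappa}{2}\,\Omega\otimes J$ satisfies
$$
[R^0]^i_j=\kappa\left(\theta^i\wedge\eta_j-\tfrac12\delta^i_j\,\theta^k\wedge\eta_k\right)+\tfrac{3\kappa}{2}\,\delta^i_j\,\theta^k\wedge\eta_k,
$$
which is the right side of (\ref{structure}). The left side is $[R]^i_j$, the curvature of $TM/\D$. The values of $R$ and $R^0$ preserve $\D$, so (\ref{structure}) says that $R-R^0$ takes values in the line of $N$. Since $R-R^0$ is self-adjoint, this is (\ref{model}).\hfill$\square$

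\subsection{The parallel plane field}

\begin{theorem}\label{parallel}
A Type II Jordan-Osserman metric with $\alpha\neq\beta$ has $\alpha=4\beta=\frac{\tau}{6}\neq0$. Around each point it admits a null frame for which $\D$ is parallel and {\rm(\ref{model})} holds with $\kappa=\frac{\tau}{12}$.
\end{theorem}

\noindent{\bf Proof.}
The Weyl tensor vanishes nowhere, so by Lemma \ref{selfdual} we may choose a local orientation with $W^-=0$. Then $R|_{\Lambda^+}$ is conjugate to $2R_X-\kappa\,\Id$. It has a simple eigenvalue $\lambda=2\alpha-\kappa$ and a $2\times2$ Jordan block with eigenvalue $\mu=2\beta-\kappa\neq\lambda$, and both are constant.

The $\lambda$-eigenline and the generalized $\mu$-eigenplane are smooth orthogonal complements in $\Lambda^+$. On the plane, $R-\mu\,\Id$ is nonzero, self-adjoint and of square zero. So it equals $\nu\langle\cdot,N\rangle N$ for some null $N\neq0$. The plane is thus Lorentzian. As $\Lambda^+$ has signature $(+--)$, the eigenline is spanned by some $J$ with $\langle J,J\rangle=-2$.

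These $N$ and $J$ come from a null frame. Indeed, $N$ is decomposable because it is null and self-dual, and its plane is totally null because $*N=N$. So $N=f^1\wedge f^2$ in some null frame. Since $J\perp N$, we may choose the sign of $J$ so that $J=e_i\wedge f^i-2tN$. Replacing $(e_1,e_2)$ by $(e_1+tf^2,e_2-tf^1)$ removes the last term. We now have
\begin{equation}\label{typeII}
R=\kappa\,p_-+\mu\,p_++\tfrac{\mu-\lambda}{2}\,\Omega\otimes J+\nu\,\sigma\otimes N.
\end{equation}

The first two terms are parallel, so the second Bianchi identity $d^\nabla R=0$ reads
$$
\tfrac{\mu-\lambda}{2}\,(d\Omega\otimes J+\Omega\wedge\nabla J)+d(\nu\sigma)\otimes N+\nu\,\sigma\wedge\nabla N=0.
$$
Take the inner product with $N$. Since $N$ is orthogonal to $J$, $N$ and $\nabla N$, only
$$
(\mu-\lambda)\,\Omega\wedge\langle\nabla J,N\rangle=0
$$
remains. Wedging with a nondegenerate two-form is injective on one-forms in dimension four. Hence $\langle\nabla N,J\rangle=-\langle\nabla J,N\rangle=0$. Thus $\nabla N$ takes values in $\Lambda^+\cap J^\perp\cap N^\perp$, which is the line of $N$, and so $\D=\ker N$ is parallel.

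It follows that $R(e_1,e_2)=\mu\,e_1\wedge e_2+\nu N$ preserves $\D$, which forces $\mu=0$. Then $\lambda=\tr R|_{\Lambda^+}=3\kappa$, and $\kappa\neq0$ because $\lambda\ne\mu$. So $\alpha=2\kappa$, $\beta=\kappa/2$, and (\ref{typeII}) is (\ref{model}).\hfill$\square$

\section{Proof of the Main Theorem}

If $\alpha=\beta$, then (i) follows from the Jordan form and $\tr R_X=3\kappa$. Assume $\alpha\neq\beta$ and take the frame of Theorem \ref{parallel}. Then $\kappa\neq0$, and (\ref{structure}) holds by Lemma \ref{equivalence}.

\medskip
\noindent\emph{The first step: the coordinates.}
Being parallel, $\D$ is integrable. Let $y^1,y^2$ be independent first integrals. Changing the $e_i$ by an invertible matrix of functions and the $f^i$ by its inverse transpose preserves $J$ and the line of $N$. It therefore preserves (\ref{model}) and (\ref{structure}), and we may assume $\theta^i=dy^i$. Since $\nabla$ is torsion-free, $0=d\theta^i=-\omega^i_j\wedge dy^j$. By Cartan's lemma, $\omega^i_j=\Gamma^i_{jk}dy^k$ with $\Gamma^i_{jk}=\Gamma^i_{kj}$. Define
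$$
x_k=-\frac{1}{3\kappa}\,\Gamma^i_{ik}.
$$
The trace of (\ref{structure}) is $d\omega^i_i=3\kappa\,dy^k\wedge\eta_k$, that is,
$$
dy^k\wedge dx_k=dy^k\wedge\eta_k.
$$
The right side is nondegenerate, so $(x_1,x_2,y^1,y^2)$ are local coordinates. By Cartan's lemma again,
\begin{equation}\label{eta}
\eta_j=dx_j+H_{jl}\,dy^l
\end{equation}
with $H$ symmetric. Thus $g$ has the form (\ref{metric}), with $x_{i+2}=y^i$ and $s_{j+2,\,l+2}=2H_{jl}$.

\medskip
\noindent\emph{The second step: the metric.}
Define $\pi^i_j=\Pi^i_{jk}dy^k$ by
\begin{equation}\label{Thomas}
\omega^i_j=\pi^i_j-\kappa\,(\delta^i_j\,x_k\,dy^k+x_j\,dy^i).
\end{equation}
Then $\Pi^i_{jk}=\Pi^i_{kj}$, so $\pi^i_k\wedge dy^k=0$. The scalar term of (\ref{Thomas}) drops out of $\omega\wedge\omega$, and we get
\begin{align*}
d\omega^i_j&=d\pi^i_j+\kappa\,(dy^i\wedge dx_j+\delta^i_j\,dy^k\wedge dx_k),\\
\omega^i_k\wedge\omega^k_j&=\pi^i_k\wedge\pi^k_j+(\kappa^2x_jx_l-\kappa\,x_k\Pi^k_{jl})\,dy^i\wedge dy^l.
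\end{align*}
Given (\ref{eta}) and (\ref{Thomas}), and whether or not $H$ is symmetric, (\ref{structure}) is therefore equivalent to
\begin{equation}\label{reduced}
d\pi^i_j+\pi^i_k\wedge\pi^k_j=\kappa\,(H_{jl}-\kappa\,x_jx_l+x_k\Pi^k_{jl})\,dy^i\wedge dy^l+\kappa\,\delta^i_j\,(H_{12}-H_{21})\,\sigma .
\end{equation}
Every term except $d\pi^i_j$ is a multiple of $\sigma=dy^1\wedge dy^2$. Hence the $\Pi^i_{jk}$ depend only on $y$. Write the left side as $r_{jl}\,dy^i\wedge dy^l$, which defines four functions $r_{jl}$ of $y$. Since our $H$ is symmetric, (\ref{reduced}) gives
\begin{equation}\label{answer}
s_{j+2,\,l+2}=2\kappa\,x_jx_l-2x_k\Pi^k_{jl}+\frac{1}{\kappa}\,(r_{jl}+r_{lj}).
\end{equation}

This is (\ref{sij}). To see it, name the six coefficients $\Pi^i_{jk}$ by
$$
-2\pi=\mathsf A\,dy^1+\mathsf B\,dy^2,\qquad
\mathsf A=\begin{pmatrix}P&U\\Q&V\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}U&S\\V&T\end{pmatrix}.
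$$
Then $4(d\pi+\pi\wedge\pi)=\{2(\mathsf A_4-\mathsf B_3)+\mathsf{AB}-\mathsf{BA}\}\,\sigma$, and its entries give
\begin{align*}
4r_{11}&=Q(T-U)+V(P-V)-2(Q_4-V_3),\\
4r_{22}&=S(P-V)+U(T-U)-2(S_3-U_4),\\
4r_{12}&=UV-QS+2(P_4-U_3),\\
4r_{21}&=UV-QS+2(T_3-V_4).
\end{align*}
Substituting these and $\kappa=\frac{\tau}{12}$ into (\ref{answer}) proves (ii).

\medskip
\noindent\emph{The third step: the converse.}
Given the constant $\tau\neq0$ and the six functions, define $\kappa$, $\Pi$ and $r$ as above, so that (\ref{sij}) is (\ref{answer}). Take the null coframe given by $\theta^i=dy^i$ and (\ref{eta}), where $H$ is now determined by
$$
H_{jl}+H_{lj}=s_{j+2,\,l+2},\qquad H_{12}-H_{21}=\frac{r_{12}-r_{21}}{3\kappa}.
$$
Koszul's formula shows that $\D=\operatorname{span}\{\partial_{x_1},\partial_{x_2}\}$ is parallel and that
$$
\omega^i_j=-\tfrac12\,(\partial_{x_i}s_{j+2,\,k+2})\,dy^k,
$$
which is (\ref{Thomas}). Equation (\ref{reduced}) holds. Indeed, the symmetric parts of $r$ and $H$ match by (\ref{answer}), and the skew parts contribute $\frac12(r_{12}-r_{21})\,\delta^i_j\sigma$ on the left and $\frac32\kappa(H_{12}-H_{21})\,\delta^i_j\sigma$ on the right.

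By Lemma \ref{equivalence} the curvature is (\ref{model}). So $g$ is Einstein with scalar curvature $12\kappa$ and $W^-=0$, and $R|_{\Lambda^+}$ has eigenvalues $3\kappa,0,0$. By Lemma \ref{selfdual}, $R_X$ has eigenvalues $2\kappa,\frac{\kappa}{2},\frac{\kappa}{2}$. It is of Type II where $\nu\neq0$ and diagonalizable where $\nu=0$.\hfill$\square$

\medskip
The proof of the Main Theorem is complete. It remains to show that $\tau$ need not vanish in (i). We use a neutral analogue of the Siklos waves \cite{Si}.

\begin{theorem}\label{example}
Let $z=x_2+x_4$ and $a=3x_2x_4^2+x_4^3$. On $\{z>0\}\subset\mathbb R^4$ the metric
$$
g=z^{-2}\hat g,\qquad \hat g=2\,dx_1dx_3+2\,dx_2dx_4+a\,dx_3^2,
$$
is Jordan-Osserman of Type II with $\alpha=\beta=-2$. Thus its Jacobi operators are not nilpotent, and it is nowhere locally of the form {\rm(\ref{metric})--(\ref{sij})}.
\end{theorem}

\noindent{\bf Proof.}
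Let $p,q\in\{2,4\}$. Up to symmetries, the nonzero components of the connection and the curvature of $\hat g$ are
\begin{gather*}
\hat\nabla_{\partial_3}\partial_3=-\tfrac12(a_4\partial_2+a_2\partial_4),\qquad
\hat\nabla_{\partial_p}\partial_3=\tfrac12a_p\,\partial_1,\\
\hat g(\hat R(\partial_p,\partial_3)\partial_3,\partial_q)=-\tfrac12a_{pq}.
\end{gather*}
Here $a_2+a_4=6x_4z$, $a_{22}=0$, $a_{24}=6x_4$ and $a_{44}=6z$. So the Ricci tensor of $\hat g$ is $\hat\rho=-6x_4\,dx_3^2$. With respect to $\hat g$ we have $\operatorname{Hess}z=3x_4z\,dx_3^2$, $\Delta z=0$ and $|dz|^2=2$. The formula for a conformal change gives
$$
\rho=\hat\rho+2z^{-1}\operatorname{Hess}z+\left(z^{-1}\Delta z-3z^{-2}|dz|^2\right)\hat g=-6g.
$$
Hence $g$ is Einstein with $\kappa=-2$.

Next take the null coframe $\theta^1=dx_3$, $\theta^2=dx_4$, $\eta_1=dx_1+\frac a2dx_3$, $\eta_2=dx_2$ of $\hat g$. As a bilinear form on $\Lambda^2$,
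$$
\hat R=-3z\,\sigma\otimes\sigma-3x_4\,(\sigma\otimes\zeta+\zeta\otimes\sigma),\qquad \zeta=\theta^1\wedge\eta_2.
$$
The form $\sigma$ is self-dual and null, while $\zeta$ is anti-self-dual. The second term thus interchanges $\Lambda^+$ and $\Lambda^-$, and the Weyl tensor of $\hat g$ is $-3z\,\sigma\otimes\sigma$. By conformal invariance, $g$ has $W^-=0$, and its $W^+$ has rank one and square zero at every point. Lemma \ref{selfdual} now gives the Jordan form of $R_X$. The last assertion follows from the converse part of the Main Theorem.\hfill$\square$

\begin{remark}\rm
The definition of $x_k$ gives $\Pi^i_{ik}=0$. So in (ii) one can always take $V=-P$ and $U=-T$, and four functions suffice. The $\Pi^i_{jk}$ are then the Thomas symbols of a projective structure on the leaf space of $\D$. Formula (\ref{answer}) is the modified Riemannian extension of \cite{CGGV}, and it displays the projective structure found in \cite{DM}.
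\end{remark}

\end{document}
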